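\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\leq_{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sharpP}{\#\mathsf{P}}

\begin{document}
\title[Universality of Schur positivity]{Universality of Schur positivity for
skew Schur function differences and applications to undecidability and
Schubert classes}
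\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 03D35, 14N15, 68Q17}
\keywords{Hilbert's tenth problem, Kostka number, Littlewood--Richardson
coefficient, Schubert calculus, Schur positive, skew Schur function}

\begin{abstract}
Every polynomial inequality over the natural numbers is shown to be a linear
section of the Schur positivity order. Given $P\in\Z[t_1,\ldots,t_k]$, we
construct partitions $\lambda,\mu,\kappa,\rho$ with a fixed number of parts,
each affine-linear in $t\in\N^k$, such that $s_\lambda s_\mu-s_\kappa s_\rho$ is
Schur positive exactly when $P(t)\geq0$. It follows that no algorithm decides
whether a linear family of such differences is Schur positive, even when the
numbers of rows and of parameters are bounded. Together with a theorem of
Panova, the method also shows that deciding a single instance is
$\sharpP$-hard. The same conclusions hold for connected skew diagrams and for
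products of Schubert classes. The proofs rest on an exact product formula for
the least ratio of corresponding Littlewood--Richardson coefficients.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For which skew diagrams $A$ and $B$ is $s_A-s_B$ Schur positive? King, Welsh and
van Willigenburg \cite{KWvW} found large families of such pairs, and proved that
for ribbons indexed by partitions of the same length the answer is the dominance
order. For products of two Schur functions, conjectures from
\cite{FFLP, Okounkov} were proved by Lam, Postnikov and Pylyavskyy \cite{LPP},
whose own conjecture has now been proved by Speyer \cite{Speyer}; see also
\cite{LeNguyen}. Necessary conditions were given by McNamara \cite{McNamara}.
McNamara and van Willigenburg \cite{McvW} name the understanding of this order as
the overarching goal of the subject, and note that the general question has so
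far been intractable.

Once the number of rows is fixed, the hypotheses of all these theorems are
systems of linear conditions on the parts. One might hope that a long enough
list of such theorems would settle the question. We prove that this is
impossible. Every polynomial inequality is equivalent to the Schur positivity of
a linearly parametrised difference (Theorem~\ref{thm:universal}). Hence the
validity of linear families of Schur positivity relations is undecidable, even
for a bounded number of rows (Theorem~\ref{thm:undecidable}). Moreover, a test
for the Schur positivity of single differences can be used to compute
Littlewood--Richardson coefficients in polynomial time, so the problem lies
outside the polynomial hierarchy unless that hierarchy collapses
(Theorem~\ref{thm:hard}).

The rest of this section fixes notation. Section~\ref{sec:ratios} attaches a
numerical ratio to each difference $s_\lambda s_\mu-s_\kappa s_\rho$ and proves
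Theorem~\ref{thm:product}, on which everything else depends: these ratios can be
multiplied. Single Littlewood--Richardson coefficients are known to factorise on
faces of the Horn cone \cite{DW, KTT, Roth}, and what is new in
Theorem~\ref{thm:product} is the simultaneous control of all coefficients off the
face. Section~\ref{sec:positivity} derives the three theorems just described.
Hilbert's tenth problem has been applied to inequalities between counting
functions before, notably for graph homomorphisms \cite{HN, IR}. In
Section~\ref{sec:schubert} the results are carried over to connected skew
diagrams and to Schubert classes.

\subsection{Partitions and linear families}

Let $\N=\{0,1,2,\ldots\}$. A partition with at most $n$ parts is regarded as a
weakly decreasing vector in $\N^n$, and vectors are added entrywise. We write
$|\lambda|$ for the size of $\lambda$, $\ell(\lambda)$ for its number of nonzero
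parts, $\emptyset$ for the empty partition, and $(a^n)$ for $(a,\ldots,a)$. For
partitions of equal size, $\mu\dom\lambda$ means that
$\mu_1+\cdots+\mu_i\leq\lambda_1+\cdots+\lambda_i$ for all $i$. A skew diagram is
\emph{connected} if its boxes are connected through shared edges.

\begin{definition}
A \emph{linear family} of partitions with $k$ \emph{parameters} and $n$
\emph{rows} is a map $t\mapsto\lambda(t)$ from $\N^k$ to the partitions with at
most $n$ parts, such that each part is a polynomial in $t$ of degree at most one
with integer coefficients. Linear families of tuples of partitions, and of skew
diagrams, are defined componentwise.
\end{definition}

A subset of $\N^m$ is \emph{semilinear} if it is a Boolean combination of
finitely many linear inequalities and congruences with integer coefficients.
These are exactly the sets definable in the first-order theory of addition, and
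also exactly the finite unions of images of affine maps $\N^k\to\N^m$ \cite{GS}.
Thus a theorem with linear hypotheses on a bounded number of rows amounts to
finitely many assertions about linear families.

\subsection{Symmetric functions}

We follow \cite{Macdonald}. The Schur, skew Schur and complete symmetric
functions are denoted by $s_\lambda$, $s_{\lambda/\mu}$ and $h_\lambda$. The
\emph{Littlewood--Richardson coefficients} and \emph{Kostka numbers} are given by
$$
s_\lambda s_\mu=\sum_\nu c_{\lambda\mu}^\nu s_\nu,
\qquad
s_\lambda=\sum_\gamma K_{\lambda\gamma}x^\gamma .
$$
If $c_{\lambda\mu}^\nu>0$ then $\lambda\subseteq\nu$, $\nu_1\leq\lambda_1+\mu_1$
and $\ell(\nu)\leq\ell(\lambda)+\ell(\mu)$. A symmetric function is \emph{Schur
positive} if its coefficients in the Schur basis are non-negative, and its
\emph{support} is the set of $\nu$ for which the coefficient of $s_\nu$ is
nonzero.

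In $n$ variables, put $\delta=(n-1,\ldots,1,0)$ and
$a_v=\sum_{w\in S_n}\sgn(w)x^{wv}$. Then
\begin{equation}\label{eq:weyl}
s_\lambda=\frac{a_{\lambda+\delta}}{a_\delta},
\qquad
s_\lambda(1^n)=\prod_{1\leq i<j\leq n}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\end{equation}
The first formula defines a Laurent polynomial for every weakly decreasing
$\lambda\in\Z^n$. Expanding the Jacobi--Trudi determinant along its first row
gives, for $p\geq\eta_1$,
\begin{equation}\label{eq:firstrow}
s_{(p,\eta)}=\sum_{j\geq0}(-1)^jh_{p+j}\,s_{\eta/(1^j)} .
\end{equation}
The oldest linear criterion for Schur positivity will be one of our tools.

\begin{theorem}\cite[p.~119]{Macdonald}\label{thm:dominance}
If $\mu\dom\lambda$ then $h_\mu-h_\lambda$ is Schur positive. Equivalently,
$K_{\pi\mu}\geq K_{\pi\lambda}$ for every partition $\pi$.
\end{theorem}

\section{Ratios of products of Schur functions}\label{sec:ratios}

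We replace the question of whether a difference is Schur positive by a number
that measures how far it is from being so.

\begin{definition}
A \emph{quadruple of rank $n$} is a list $q=(\lambda,\mu;\kappa,\rho)$ of
partitions with at most $n$ parts such that
$|\lambda|+|\mu|=|\kappa|+|\rho|$. We put
$\Delta(q)=s_\lambda s_\mu-s_\kappa s_\rho$ and
$$
R(q)=\min_{c_{\kappa\rho}^\nu>0}\frac{c_{\lambda\mu}^\nu}{c_{\kappa\rho}^\nu},
\qquad
R_n(q)=\min_{\substack{c_{\kappa\rho}^\nu>0\\ \ell(\nu)\leq n}}
\frac{c_{\lambda\mu}^\nu}{c_{\kappa\rho}^\nu}.
$$
\end{definition}

Both minima are over nonempty sets, since $c_{\kappa\rho}^{\kappa+\rho}=1$. The
difference $\Delta(q)$ is Schur positive if and only if $R(q)\geq1$. The support
of $s_\lambda s_\mu$ contains that of $s_\kappa s_\rho$ if and only if $R(q)>0$.
The next two subsections use the following notation.

\begin{hypothesis}\label{hyp:blocks}
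Let $b\geq1$, and for $1\leq i\leq b$ let
$q_i=(\lambda^i,\mu^i;\kappa^i,\rho^i)$ be a quadruple of rank $n_i\geq1$.
\begin{enumerate}
\item Put $m_i=n_1+\cdots+n_i$, $n=m_b$ and $N=2n$. Divide $\{1,\ldots,N\}$ into
consecutive \emph{blocks} $I_1,\ldots,I_b,I_{b+1}$ of sizes $n_1,\ldots,n_b,n$.
\item Let $\varpi\in\N^N$ have all its entries in $I_i$ equal to $b+1-i$. The
\emph{height} of $v\in\Z^N$, and of the monomial $x^v$, is
$$\hgt(v)=v\cdot\varpi=\sum_{i=1}^b(v_1+\cdots+v_{m_i}).$$
\item For a partition $\lambda\in\N^N$, put
$\gap(\lambda)=\min_{1\leq i\leq b}(\lambda_{m_i}-\lambda_{m_i+1})$.
\item Given vectors $v^i\in\N^{n_i}$ for $1\leq i\leq b$, let
$v^\bullet=(v^1,\ldots,v^b,0^n)\in\N^N$.
\end{enumerate}
\end{hypothesis}

\subsection{Expansion by blocks}

We work in the variables $x_1,\ldots,x_N$, with series of Laurent monomials whose
heights are bounded above and which have finitely many terms of each height. Let
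$W\subseteq S_N$ be the subgroup that preserves every block, and put
$a^W_v=\sum_{w\in W}\sgn(w)x^{wv}$. For $v\in\Z^N$ weakly decreasing on each block,
let
$$\chi_v=a^W_{v+\delta}/a^W_\delta .$$
This is a product of Laurent Schur polynomials, one in the variables of each
block, and all its terms have height $\hgt(v)$. Every $W$-invariant series $f$ has
a unique expansion in the $\chi_v$, and the coefficient of $\chi_v$ is
\begin{equation}\label{eq:extract}
[\chi_v]f=[x^{v+\delta}]\,a^W_\delta f .
\end{equation}
Write $f\succeq f'$ if $[\chi_v]f\geq[\chi_v]f'$ for all $v$. A product of two
$\chi_v$'s is $\succeq0$, so $\succeq$ is preserved under multiplication by any
series that is $\succeq0$. Finally, let
$$U=\prod\,(1-x_j/x_i)^{-1},$$
where the product is over all pairs with $i$ in an earlier block than $j$. Each
such $x_j/x_i$ has negative height, so $U$ is $1$ plus terms of negative height.
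The Cauchy identity gives $U\succeq0$, and the Vandermonde product formula gives
$a_\delta U=a^W_\delta$.

The following lemma collects standard consequences of the Weyl character formula
and of the theory of parabolic Verma modules \cite[Chapter~9]{Humphreys}.

\begin{lemma}\label{lem:blocks}
Let $\lambda,\mu,\nu$ be partitions with at most $N$ parts.
\begin{enumerate}
\item We have $\chi_\mu U\succeq s_\mu$, and every term of $\chi_\mu U-s_\mu$ has
height less than $\hgt(\mu)-\gap(\mu)$.
\item If $\hgt(\lambda+\mu-\nu)\leq\gap(\lambda)$ then
$c_{\lambda\mu}^\nu=[\chi_\nu]\,\chi_\lambda s_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the irreducible $\mathfrak{gl}_N(\C)$-module with character $s_\mu$.
Let $\mathfrak l$ be the subalgebra of block diagonal matrices and $\mathfrak u$
that of strictly block lower triangular matrices. A highest weight vector of $V$
generates an irreducible $\mathfrak l$-module $V_0$ with character $\chi_\mu$. By
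the Poincar\'e--Birkhoff--Witt theorem, $V_0$ generates $V$ under $\mathfrak u$, and
the enveloping algebra of $\mathfrak u$ has character $U$. So $V$ is a quotient of
an $\mathfrak l$-module with character $\chi_\mu U$, whence
$\chi_\mu U\succeq s_\mu$. In particular, all terms of $s_\mu$ have height at most
$\hgt(\mu)$.

Now write $a_{\mu+\delta}=a^W_{\mu+\delta}+E_\mu$. A permutation $w\notin W$ fails
to preserve $\{1,\ldots,m_i\}$ for some $i$. Applying $w$ to the strictly
decreasing vector $\mu+\delta$ then lowers the sum of the first $m_i$ entries by
at least $\gap(\mu)+1$, and raises no initial sum. Hence every term of $E_\mu$ has
height less than $\hgt(\mu+\delta)-\gap(\mu)$. Multiplying
$a_\delta s_\mu=a_{\mu+\delta}$ by $U$ gives
$$a^W_\delta\,(s_\mu-\chi_\mu U)=E_\mu U .$$
Since $a^W_\delta$ is nonzero and all its terms have height $\hgt(\delta)$, this
completes the proof of (1).

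For (2), we have
$$
c_{\lambda\mu}^\nu=[x^{\nu+\delta}]\,a_{\lambda+\delta}s_\mu
=[x^{\nu+\delta}]\,a^W_\delta\chi_\lambda s_\mu+[x^{\nu+\delta}]\,E_\lambda s_\mu .
$$
The terms of $E_\lambda s_\mu$ have height less than
$\hgt(\lambda+\mu+\delta)-\gap(\lambda)\leq\hgt(\nu+\delta)$. So the last
coefficient vanishes, and \eqref{eq:extract} applies.
\end{proof}

\subsection{The product formula}

\begin{definition}\label{def:stack}
Under Hypothesis~\ref{hyp:blocks}, let
$g=\sum_{i=1}^b(\lambda^i_1+\mu^i_1+\kappa^i_1+\rho^i_1)$, and put
$$\rho=\rho^\bullet+g\varpi,\qquad D=\hgt(\rho),\qquad G=g+D,$$
$$
\lambda=\lambda^\bullet+G\varpi,\qquad
\mu=\mu^\bullet+G\varpi,\qquad
\kappa=\kappa^\bullet+(2G-g)\varpi .
$$
We call $q=(\lambda,\mu;\kappa,\rho)$ the \emph{stack} of $q_1,\ldots,q_b$.
\end{definition}

No part of any $q_i$ exceeds $g$. Hence $\lambda,\mu,\kappa,\rho$ are partitions
with at most $n$ parts, and
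\begin{equation}\label{eq:gaps}
\gap(\lambda),\ \gap(\mu),\ \gap(\kappa)\ \geq\ D .
\end{equation}
The vectors $\lambda+\mu$ and $\kappa+\rho$ have the same sum on each block, so
they have the same size and the same height. In particular, $q$ is a quadruple of
rank $n$. For fixed ranks $n_i$, the parts of $q$ are linear forms with integer
coefficients in the parts of the $q_i$. Therefore a stack of linear families is a
linear family.

The two sides of $q$ are deliberately unbalanced. The gaps of $\lambda$ and $\mu$
are so wide that, on the whole support of $s_\kappa s_\rho$, the interaction
between the blocks of $s_\lambda s_\mu$ attains the upper bound $U$.

\begin{theorem}\label{thm:product}
Assume Hypothesis~\ref{hyp:blocks}, and let $q$ be the stack of
$q_1,\ldots,q_b$. Then
$$R(q)=R_{n_1}(q_1)\,R_{n_2}(q_2)\cdots R_{n_b}(q_b).$$
\end{theorem}

\begin{proof}
Denote the right side by $R$, and the variables of the block $I_i$ by $X_i$. Since
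$\varpi$ is constant on each block,
\begin{equation}\label{eq:tops}
\chi_\lambda\chi_\mu=x^{2G\varpi}\prod_{i=1}^b s_{\lambda^i}(X_i)s_{\mu^i}(X_i),
\qquad
\chi_\kappa\chi_\rho=x^{2G\varpi}\prod_{i=1}^b s_{\kappa^i}(X_i)s_{\rho^i}(X_i).
\end{equation}
Comparing coefficients block by block gives
$\chi_\lambda\chi_\mu\succeq R\,\chi_\kappa\chi_\rho$.

Let $\nu$ satisfy $c_{\kappa\rho}^\nu>0$. Then $\ell(\nu)\leq2n=N$. Also
$\kappa\subseteq\nu$, so $\hgt(\kappa)\leq\hgt(\nu)$ and
\begin{equation}\label{eq:depth}
\hgt(\lambda+\mu-\nu)=\hgt(\kappa+\rho-\nu)\leq\hgt(\rho)=D .
\end{equation}
By \eqref{eq:gaps} and \eqref{eq:depth}, Lemma~\ref{lem:blocks}(2) applies to both
$c_{\lambda\mu}^\nu$ and $c_{\kappa\rho}^\nu$. By Lemma~\ref{lem:blocks}(1), the
terms of $\chi_\lambda(\chi_\mu U-s_\mu)$ have height less than
$\hgt(\lambda+\mu)-D\leq\hgt(\nu)$. Therefore
\begin{align*}
c_{\lambda\mu}^\nu=[\chi_\nu]\,\chi_\lambda s_\mu
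&=[\chi_\nu]\,\chi_\lambda\chi_\mu U\\
&\geq R\,[\chi_\nu]\,\chi_\kappa\chi_\rho U
\geq R\,[\chi_\nu]\,\chi_\kappa s_\rho=R\,c_{\kappa\rho}^\nu ,
\end{align*}
where the first inequality uses $U\succeq0$ and the second uses
$\chi_\rho U\succeq s_\rho$. This proves $R(q)\geq R$.

For the reverse inequality, choose $\nu^i\in\N^{n_i}$ attaining the minimum
$R_{n_i}(q_i)$, and let $\nu=\nu^\bullet+2G\varpi$. This is a partition because
$\nu^i_1\leq\kappa^i_1+\rho^i_1\leq g\leq 2G$, and
$\hgt(\nu)=\hgt(\lambda+\mu)=\hgt(\kappa+\rho)$. By Lemma~\ref{lem:blocks}(1), the
parts of greatest height in $s_\mu$ and $s_\rho$ are $\chi_\mu$ and $\chi_\rho$. So
Lemma~\ref{lem:blocks}(2) and \eqref{eq:tops} give
$$
c_{\lambda\mu}^\nu=\prod_{i=1}^b c_{\lambda^i\mu^i}^{\nu^i},
\qquad
c_{\kappa\rho}^\nu=\prod_{i=1}^b c_{\kappa^i\rho^i}^{\nu^i}>0 .
$$
The quotient of these two numbers is $R$, so $R(q)\leq R$.
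\end{proof}

\subsection{Some simple ratios}

We now need quadruples to stack. Directly from the definition,
\begin{equation}\label{eq:LRratio}
R_n(\lambda,\mu;\nu,\emptyset)=c_{\lambda\mu}^\nu .
\end{equation}
Denominators are harder to obtain, since a minimum over $\nu$ is involved. They
are supplied by Kostka numbers of rectangular content.

\begin{lemma}\label{lem:kostka}
Let $\pi$ be a partition of $na$ with at most $n$ parts, and let
$\Lambda=na\cdot(n-1,\ldots,1,0)$. Then $K=K_{\pi,(a^n)}$ is positive, and
$$
R_n\bigl(\Lambda,\pi;\Lambda+(a^n),\emptyset\bigr)=K,
\qquad
R_n\bigl(\Lambda,(na);\Lambda,\pi\bigr)=1/K .
$$
\end{lemma}

\begin{proof}
Let $f=\sum_\gamma f_\gamma x^\gamma$ be a homogeneous symmetric polynomial of
degree $na$ in $n$ variables. Then
$a_{\Lambda+\delta}f=\sum_\gamma f_\gamma a_{\Lambda+\gamma+\delta}$, and each
$\Lambda+\gamma$ is a partition because no entry of $\gamma$ exceeds $na$. Thus
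$s_\Lambda f=\sum_\gamma f_\gamma s_{\Lambda+\gamma}$ in $n$ variables. Taking
$f=s_\pi$ gives the first formula.

For $f=s_{(na)}$, every $f_\gamma$ equals $1$. So the second ratio is
$1/\max_\gamma K_{\pi\gamma}$, the maximum being over $\gamma\in\N^n$. The number
$K_{\pi\gamma}$ is symmetric in the entries of $\gamma$, and every partition of
$na$ with at most $n$ parts dominates $(a^n)$. By Theorem~\ref{thm:dominance} the
maximum is $K$, and $K\geq K_{\pi\pi}=1$.
\end{proof}

The next lemma gives two such Kostka numbers whose quotient is very close to $1$
and is known exactly. For integers $4\leq y_1<y_2<\cdots<y_r$, where $r\geq1$, put
\begin{equation}\label{eq:eps}
\varepsilon(y_1,\ldots,y_r)=\frac{(r+2)\,r!}{y_1y_2\cdots y_r}.
\end{equation}

\begin{lemma}\label{lem:quotient}
Let $4\leq y_1<\cdots<y_r$ and $n=r+2$. Put $\eta_0=y_r-r$ and
$\eta_j=\eta_0-(y_j-j)$ for $1\leq j\leq r$, and let
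$\eta=(\eta_0,\eta_1,\ldots,\eta_r)$. For $a\in\{\eta_0-1,\eta_0\}$, the vector
$\pi(a)=(na-|\eta|,\eta)$ is a partition, and the numbers
$K(a)=K_{\pi(a),(a^n)}$ satisfy
$$\frac{K(\eta_0-1)}{K(\eta_0)}=1-\varepsilon(y_1,\ldots,y_r).$$
\end{lemma}

\begin{proof}
The numbers $y_j-j$ weakly increase and are at least $3$. Hence
$\eta_0>\eta_1\geq\cdots\geq\eta_r=0$, and
$$na-|\eta|-\eta_0\geq\sum_{j=1}^r(y_j-j)-(r+2)\geq 2r-2\geq0 .$$
So $\pi(a)$ is a partition.

For any partition $\theta$, let
$F_\theta(x_1,\ldots,x_n)=\sum_{j}(-1)^js_{\theta/(1^j)}(x_1,\ldots,x_n)$. In
plethystic notation this is the symmetric polynomial
$s_\theta[x_1+\cdots+x_n-1]$. It therefore satisfies
\begin{equation}\label{eq:F}
F_\theta(1^n)=s_\theta(1^{n-1}),
\qquad
F_\theta(x_1,\ldots,x_n)=\sum_{\zeta}x_n^{|\theta/\zeta|}F_\zeta(x_1,\ldots,x_{n-1}),
\end{equation}
where $\theta/\zeta$ runs over horizontal strips. Each $h_i$ contains every
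monomial of degree $i$ exactly once. So \eqref{eq:firstrow} shows that $K(a)$ is
the sum of the coefficients of those monomials of $F_\eta(x_1,\ldots,x_n)$ in which
every exponent is at most $a$.

Let $\bar\eta=(\eta_1,\ldots,\eta_r)$. A horizontal strip $\eta/\zeta$ has at most
$\eta_0$ boxes, with equality only for $\zeta=\bar\eta$. By \eqref{eq:F}, the
polynomial $F_\eta$ has degree at most $\eta_0$ in each variable, and the
coefficient of $x_n^{\eta_0}$ in it is $F_{\bar\eta}(x_1,\ldots,x_{n-1})$. The latter
has degree at most $\eta_1<\eta_0$ in each variable, so no monomial of $F_\eta$ has
two exponents equal to $\eta_0$. By symmetry and \eqref{eq:F},
$$
K(\eta_0)=s_\eta(1^{r+1}),
\qquad
K(\eta_0-1)=s_\eta(1^{r+1})-(r+2)\,s_{\bar\eta}(1^{r}).
$$
Finally, \eqref{eq:weyl} gives
$$
\frac{s_\eta(1^{r+1})}{s_{\bar\eta}(1^r)}
=\prod_{j=1}^r\frac{\eta_0-\eta_j+j}{j}=\frac{y_1\cdots y_r}{r!},
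$$
and the result follows.
\end{proof}

\begin{example}
For $(y_1,y_2)=(4,5)$ we have $\eta=(3,0,0)$. The two Kostka numbers are
$K_{(5,3),(2^4)}=6$ and $K_{(9,3),(3^4)}=10$, and their quotient is $1-8/20$.
\end{example}

\begin{corollary}\label{cor:factors}
Fix $r\geq1$ and $e\in\{1,-1\}$. For all integers $4\leq y_1<\cdots<y_r$ there are
two quadruples $q',q''$ of rank $r+2$ with
$$R_{r+2}(q')\,R_{r+2}(q'')=\bigl(1-\varepsilon(y_1,\ldots,y_r)\bigr)^{e}.$$
Their parts are explicit polynomials in $y_1,\ldots,y_r$ of degree at most one
with integer coefficients, and are bounded by a fixed polynomial in $r$ and $y_r$.
\end{corollary}

\begin{proof}
Apply one formula of Lemma~\ref{lem:kostka} to $\pi(\eta_0-1)$ and the other to
$\pi(\eta_0)$, in the order determined by $e$, and use Lemma~\ref{lem:quotient}.
\end{proof}

\section{Schur positivity and polynomial inequalities}\label{sec:positivity}

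\subsection{Universality}

Theorem~\ref{thm:product} multiplies ratios, whereas polynomials are built by
addition as well. Factors close to $1$ bridge the gap, because their small parts
add to first order. This leads to our main theorem.

\begin{theorem}\label{thm:universal}
Given $P\in\Z[t_1,\ldots,t_k]$, one can construct a linear family of quadruples
$q(t)=(\lambda(t),\mu(t);\kappa(t),\rho(t))$ such that, for every $t\in\N^k$,
$$
s_{\lambda(t)}s_{\mu(t)}-s_{\kappa(t)}s_{\rho(t)}\ \text{ is Schur positive}
\quad\Longleftrightarrow\quad P(t)\geq0 .
$$
Moreover, the support of $s_{\lambda(t)}s_{\mu(t)}$ contains that of
$s_{\kappa(t)}s_{\rho(t)}$ for every $t\in\N^k$.
\end{theorem}

\begin{example}\label{ex:parabola}
A simple case needs only Lemma~\ref{lem:kostka}. We have $K_{(2a,a),(a^3)}=a+1$,
since a tableau of this shape and content is determined by the number of $2$s in
its second row. Stack two copies of the first quadruple of that lemma for
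$\pi=(2t_1,t_1,0)$ with one copy of the second for $\pi=(2t_2,t_2,0)$. The result
is a linear family of rank $9$ with
$$R(q(t_1,t_2))=\frac{(t_1+1)^2}{t_2+1}.$$
Thus $\Delta(q(t_1,t_2))$ is Schur positive if and only if $t_2\leq t_1^2+2t_1$.

This family is homogeneous, so $q(m,5m)$ is obtained from $q(1,5)$ by multiplying
every part by $m$. For $m\geq1$ its difference is Schur positive exactly when
$m\geq3$. Exchanging the two formulas of the lemma inverts the ratio, and gives a
quadruple whose $m$th multiple is Schur positive exactly when $m\leq3$. Hence
dilation can both create and destroy Schur positivity.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Choose $d\geq1$ at least as large as the total degree of $P$, and put
$$u_i=4+(i-1)d+t_1+\cdots+t_i\qquad(1\leq i\leq k).$$
Then $t_1=u_1-4$ and $t_{i+1}=u_{i+1}-u_i-d$, so $P$ is an integer polynomial in
$u_1,\ldots,u_k$ of total degree at most $d$. Write $(u)_j=u(u+1)\cdots(u+j-1)$. The
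products
$$
B_\alpha=(u_1)_{\alpha_1}\cdots(u_k)_{\alpha_k},
\qquad \alpha\in\{0,1,\ldots,d\}^k,
$$
form a $\Z$-basis of the integer polynomials of degree at most $d$ in each $u_i$.
So we may write
\begin{equation}\label{eq:expandP}
2P+1=\sum_\alpha p_\alpha B_\alpha,\qquad p_\alpha\in\Z .
\end{equation}
Define the integer constants
$$
r_\alpha=3kd+1-|\alpha|,\qquad
C_\alpha=(r_\alpha+2)\,r_\alpha!,\qquad
C=\prod_\alpha C_\alpha,\qquad
e_\alpha=\frac{Cp_\alpha}{C_\alpha},
$$
and then put
$$
v=u_k+d+2\sum_\alpha(|e_\alpha|+1)C_\alpha^2,
\qquad
Q=(u_1)_d\cdots(u_k)_d\,(v)_{2kd+1}.
$$

For every $t\in\N^k$, the $3kd+1$ linear factors of $Q$ satisfy
$$
4\leq u_1<\cdots<u_1+d-1<u_2<\cdots<u_k+d-1<v<\cdots<v+2kd .
$$
The quotient $Q/B_\alpha$ is the product of $r_\alpha$ of these factors. Taking them
as the $y_j$ in \eqref{eq:eps} gives the number
$$\varepsilon_\alpha=C_\alpha B_\alpha/Q .$$
For each $\alpha$ with $e_\alpha\neq0$, take $|e_\alpha|$ copies of the two quadruples
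that Corollary~\ref{cor:factors} provides for these $y_j$, with $e$ the sign of
$-e_\alpha$. There is at least one such $\alpha$, since $2P+1\neq0$. Let $q(t)$ be
the stack of all these quadruples. Their number and their ranks do not depend on
$t$, so $q(t)$ is a linear family. By Theorem~\ref{thm:product},
$$R(q(t))=\prod_\alpha(1-\varepsilon_\alpha)^{-e_\alpha}.$$
This is positive, which proves the assertion about supports.

It remains to find the sign of $\log R(q(t))$. We have $B_\alpha\leq v^{kd}$ and
$Q\geq v^{2kd+1}$. Therefore
$$
\varepsilon_\alpha\leq\frac{C_\alpha}{v}\leq\frac12,
\qquad
\sum_\alpha|e_\alpha|\,\varepsilon_\alpha^2
\leq\frac1{vQ}\sum_\alpha|e_\alpha|\,C_\alpha^2<\frac1Q .
$$
By \eqref{eq:expandP}, $\sum_\alpha e_\alpha\varepsilon_\alpha=C(2P(t)+1)/Q$. Since
$|{-\log(1-\varepsilon)}-\varepsilon|\leq\varepsilon^2$ for
$0\leq\varepsilon\leq\frac12$, it follows that
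$$\bigl|\,Q\log R(q(t))-C\,(2P(t)+1)\,\bigr|<1 .$$
The number $C(2P(t)+1)$ is a nonzero integer, so $\log R(q(t))$ has the same sign
as $2P(t)+1$. Hence $R(q(t))\geq1$ if and only if $P(t)\geq0$.
\end{proof}

Taking $P=-\sum_iP_i^2$ shows that the solution set in $\N^k$ of any system of
Diophantine equations $P_i=0$ is the set of Schur positive members of a linear
family.

\subsection{Undecidability}

For a fixed number of rows, the non-vanishing of $c_{\lambda\mu}^\nu$ is governed by
finitely many linear inequalities \cite{Klyachko, KT}. Consequently the quadruples
of rank $n$ with $R(q)>0$ form a semilinear set. Schur positivity admits no
description of this kind.

\begin{corollary}\label{cor:semilinear}
For $n\geq9$, the quadruples $q$ of rank $n$ with $\Delta(q)$ Schur positive do not
form a semilinear set.
\end{corollary}

\begin{proof}
Otherwise, by Example~\ref{ex:parabola}, the set
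$S=\{t\in\N^2: t_2\leq t_1^2+2t_1\}$ would be semilinear, and so a finite union of
sets $z_0+\N z_1+\cdots+\N z_j$ with all $z_i\in\N^2$. Every vertical line meets $S$
in a finite set, so each nonzero $z_i$ with $i\geq1$ has positive first entry. Then
$t_2/(t_1+1)$ is bounded on $S$, which is false.
\end{proof}

For a stronger conclusion we use the negative solution of Hilbert's tenth problem,
in Matiyasevich's form with nine unknowns.

\begin{theorem}\cite{Jones}\label{thm:H10}
For every recursively enumerable set $S\subseteq\N$ there is a polynomial
$F\in\Z[m,t_1,\ldots,t_9]$ such that $m\in S$ if and only if $F(m,t)=0$ for some
$t\in\N^9$.
\end{theorem}

Call a linear family of quadruples $q(t)$ \emph{valid} if $\Delta(q(t))$ is Schur
positive for all $t$.

\begin{theorem}\label{thm:undecidable}
There is an integer $n$ with the following properties.
\begin{enumerate}
\item No algorithm decides whether a given linear family of quadruples of rank $n$
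with nine parameters is valid.
\item If ZFC is consistent, then some such family is valid although its validity
cannot be proved in ZFC.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be recursively enumerable but not recursive, and let $F$ be as in
Theorem~\ref{thm:H10}. Apply Theorem~\ref{thm:universal} to $P=F^2-1$, obtaining a
linear family $q(m,t)$ of some rank $n$. For each $m\in\N$, the family
$t\mapsto q(m,t)$ is valid if and only if $F(m,t)\neq0$ for all $t$, that is, if and
only if $m\notin S$. This proves (1).

The failure of a family is witnessed by a finite computation, which ZFC can
verify. So if ZFC is consistent, it proves the validity only of valid families. If
it proved the validity of all of them, we could decide validity by searching
simultaneously for a proof and for a counterexample, contrary to (1).
\end{proof}

\begin{remark}
The Riemann hypothesis is equivalent to the insolubility of a particular
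Diophantine equation \cite{DMR}. By Theorem~\ref{thm:universal}, it is therefore
equivalent to the validity of a single linear family of differences
$s_\lambda s_\mu-s_\kappa s_\rho$.
\end{remark}

\subsection{Single differences}

The Schur positivity of one difference can of course be decided by expanding it.
We show that it is at least as hard as computing the coefficients. The latter
problem is $\sharpP$-complete, by Narayanan \cite{Narayanan} when the parts are
written in binary, and by Panova \cite{Panova} when they are written in unary.
Below, hardness refers to polynomial time Turing reductions.

Chan and Pak \cite{ChanPak} place comparison problems outside the polynomial
hierarchy by comparing an unknown count with instances of prescribed value, and we
follow the same strategy. The search that we use is Briggs's classical method for
computing logarithms.

\begin{theorem}\label{thm:hard}
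Whether partitions are written in unary or in binary, the coefficient
$c_{\lambda\mu}^\nu$ can be computed in polynomial time with an oracle that decides
whether $\Delta(q)$ is Schur positive. Consequently, this decision problem is
$\sharpP$-hard, and it does not lie in the polynomial hierarchy unless the
hierarchy collapses.
\end{theorem}

\begin{proof}
Let $c=c_{\lambda\mu}^\nu$, where $\lambda,\mu,\nu$ have at most $n$ parts and
$|\lambda|+|\mu|=|\nu|$. A Littlewood--Richardson tableau is determined by the
number of times each letter occurs in each row. So $c\leq2^B$, where
$B=n^2\lceil\log_2(|\nu|+1)\rceil$. For $r\geq1$ put
$$\varepsilon_r=\varepsilon(4,8,\ldots,4r)=\frac{r+2}{4^r}.$$
Then $\varepsilon_r\leq\frac34$, $\varepsilon_r\leq2^{1-r}$ and
$\varepsilon_r<4\varepsilon_{r+1}$.

Let $z$ be a product of factors $1-\varepsilon_r$. Stack the quadruple
$(\lambda,\mu;\nu,\emptyset)$ with the quadruples that Corollary~\ref{cor:factors}
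provides for these factors. By \eqref{eq:LRratio} and Theorem~\ref{thm:product},
the stack has ratio $cz$, so one call to the oracle decides whether $cz\geq1$. By
Definition~\ref{def:stack}, the stack can be written down in time polynomial in the
length of the input, the number of factors and the largest $r$ that occurs.

Start with $z=1$, and return $0$ if $cz<1$. Otherwise, for $r=1,2,\ldots,B+1$ in
turn, keep multiplying $z$ by $1-\varepsilon_r$ for as long as the new value
satisfies $cz\geq1$. At the end of stage $r$ we have
\begin{equation}\label{eq:stage}
1\leq cz<(1-\varepsilon_r)^{-1}.
\end{equation}
Stage $1$ makes at most $B$ multiplications, because $1-\varepsilon_1=\frac14$. If
stage $r+1$ makes $j$ multiplications, then
$(1-\varepsilon_{r+1})^j>1-\varepsilon_r$ by \eqref{eq:stage}. Hence
$$
j\,\varepsilon_{r+1}<-\log(1-\varepsilon_r)
\leq\frac{\varepsilon_r}{1-\varepsilon_r}\leq4\varepsilon_r<16\,\varepsilon_{r+1},
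$$
so $j<16$. The procedure therefore runs in polynomial time. At the end,
$c\,\varepsilon_{B+1}\leq1$, and \eqref{eq:stage} gives $c-1<1/z\leq c$. Thus
$c=\lceil1/z\rceil$.

The $\sharpP$-hardness now follows from \cite{Narayanan} in binary and from
\cite{Panova} in unary. By Toda's theorem \cite{Toda},
$\mathsf{PH}\subseteq\mathsf{P}^{\sharpP}$. So if the decision problem lay in
$\Sigma_j^{\mathsf p}$, we would have $\mathsf{PH}=\Sigma_{j+1}^{\mathsf p}$.
\end{proof}

Unless the hierarchy collapses, then, neither Schur positivity nor its failure can
always be certified by a short, efficiently checkable witness. This excludes, for
instance, any characterisation by polynomially many explicit moves on diagrams. It
also excludes any complete list of efficiently checkable necessary conditions, even
one of exponential length whose members have descriptions of polynomial size.

\section{Application to connected diagrams and Schubert calculus}
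\label{sec:schubert}

A product $s_\lambda s_\mu$ is the skew Schur function of a diagram with at most two
components, so Section~\ref{sec:positivity} already concerns differences of skew
Schur functions. We now show that nothing is gained by restricting to connected
diagrams, or by passing to the cohomology of a Grassmannian.

For $\nu\subseteq(p^m)$, let $\nu^c=(p-\nu_m,\ldots,p-\nu_1)$, and let $\sigma_\nu$ be
the corresponding Schubert class in $H^*(Gr(m,\C^{m+p}),\Z)$. Following
\cite{KWvW}, call a cohomology class \emph{Schubert positive} if its coefficients in
the basis $\{\sigma_\nu\}$ are non-negative. For $\lambda,\mu\subseteq(p^m)$ we have
\cite[Section~4]{KWvW}
\begin{equation}\label{eq:schubert}
\sigma_\lambda\cdot\sigma_\mu=\sum_{\nu\subseteq(p^m)}c_{\lambda\mu}^\nu\,\sigma_\nu,
\qquad
s_{\mu^c/\lambda}=\sum_{\nu\subseteq(p^m)}c_{\lambda\mu}^\nu\,s_{\nu^c}.
\end{equation}

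\begin{lemma}\label{lem:transfer}
Let $q=(\lambda,\mu;\kappa,\rho)$ be a quadruple of rank $n$, and put $m=2n$ and
$p=\lambda_1+\mu_1+\kappa_1+\rho_1+1$. Then $\mu^c/\lambda$ and $\rho^c/\kappa$ are
connected skew diagrams with $m$ rows, and the following are equivalent:
\begin{enumerate}
\item $s_\lambda s_\mu-s_\kappa s_\rho$ is Schur positive;
\item $s_{\mu^c/\lambda}-s_{\rho^c/\kappa}$ is Schur positive;
\item $\sigma_\lambda\cdot\sigma_\mu-\sigma_\kappa\cdot\sigma_\rho$ is Schubert
positive in $H^*(Gr(m,\C^{m+p}),\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda_1<p-\mu_1$, each of the $m$ rows of $\mu^c/\lambda$ has a box in column
$\lambda_1+1$, so the diagram is connected. The same argument applies to
$\rho^c/\kappa$. Every partition in the support of $s_\lambda s_\mu$ or of
$s_\kappa s_\rho$ is contained in $(p^m)$. By \eqref{eq:schubert}, each of the three
conditions therefore says that $c_{\lambda\mu}^\nu\geq c_{\kappa\rho}^\nu$ for all
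$\nu$.
\end{proof}

\begin{theorem}\label{thm:connected}
\leavevmode
\begin{enumerate}
\item For every $P\in\Z[t_1,\ldots,t_k]$ there are linear families $A(t)$ and $B(t)$
of connected skew diagrams such that $s_{A(t)}-s_{B(t)}$ is Schur positive if and
only if $P(t)\geq0$.
\item For some fixed $m$, no algorithm decides whether $s_{A(t)}-s_{B(t)}$ is Schur
positive for all $t\in\N^9$, where $A(t)$ and $B(t)$ are given linear families of
connected skew diagrams with $m$ rows.
\item Deciding whether $s_A-s_B$ is Schur positive, for connected skew diagrams $A$
and $B$ given as sets of boxes, is $\sharpP$-hard.
\end{enumerate}
The corresponding statements hold for the Schubert positivity of
$\sigma_\lambda\cdot\sigma_\mu-\sigma_\kappa\cdot\sigma_\rho$ in
$H^*(Gr(m,\C^{m+p}),\Z)$, where in \textup{(1)} and \textup{(2)} the integer $m$ is
constant and $p$ is affine-linear in $t$.
\end{theorem}

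\begin{proof}
In Lemma~\ref{lem:transfer}, the number $p$ and the parts of $\mu^c$ and $\rho^c$ are
affine-linear in the parts of $q$. So the lemma sends linear families to linear
families, and it increases sizes only polynomially. Now apply
Theorems~\ref{thm:universal}, \ref{thm:undecidable} and~\ref{thm:hard}.
\end{proof}

These results have limits. The rank $n$ produced by the proof of
Theorem~\ref{thm:undecidable} is enormous, and we have not tried to reduce it.
Theorem~\ref{thm:hard} does not determine the exact complexity of a single
instance, for which the evident upper bound is $\mathsf{coNP}^{\sharpP}$. Finally,
the construction produces neither ribbons nor, in general, quadruples with
$\lambda+\mu=\kappa+\rho$. It leaves open whether the theorems of \cite{KWvW} and
\cite{Speyer} can be completed to criteria within those two classes.

\end{document}
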